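\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\bd}{\partial}
\newcommand{\So}{\Sigma^{\circ}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}

\title[A direct curvature estimate in locally wedge-shaped manifolds]{A direct proof of the curvature estimate for stable free boundary minimal hypersurfaces in locally wedge-shaped manifolds}
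\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the curvature estimate of Mazurowski and Wang for stable free boundary minimal hypersurfaces in locally wedge-shaped manifolds of dimension $3\le n+1\le 6$. We show that their angle conditions allow one bounded correction of the second fundamental form to be adapted to both faces at once. The estimate then follows from the integral method of Schoen, Simon and Yau, applied on the hypersurface itself. The proof needs no blow-up, compactness theorem, monotonicity formula or Schauder estimate. The bound is explicit in the area and the radius, and it gives the Bernstein-type theorem in a Euclidean wedge as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

A minimal hypersurface in a manifold $M$ has free boundary if it meets $\bd M$ orthogonally along its own boundary. Curvature bounds for the stable ones are a basic tool in the existence theory. In the interior such bounds were proved by Schoen, Simon and Yau \cite{SSY}, and Pitts \cite{Pitts} built his regularity theory for min-max hypersurfaces on them. Guang, Li and Zhou \cite{GLZ} extended the bounds up to a smooth boundary, for use in the min-max theory of Li and Zhou \cite{LZ}. For smooth $\bd M$ there is now a regularity and compactness theory in all dimensions, due to Bellettini, Li, Parise and Sarnataro \cite{BLPS}.

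Less is known when $\bd M$ has edges. Hildebrandt and Sauvigny \cite{HS} studied minimal surfaces in a wedge of $\R^3$, and Edelen and Li \cite{EL} proved an Allard-type theorem in locally polyhedral domains. Mazurowski and Wang \cite{MW} introduced locally wedge-shaped manifolds and proved a curvature estimate up to the edge, which they applied to min-max theory in \cite{MW2}. Yan \cite{Yan} later removed the area growth hypothesis from their Bernstein-type theorem for properly embedded hypersurfaces of a four-dimensional wedge. The purpose of this paper is to give a simpler proof of the curvature estimate of \cite{MW}.

We describe the setting briefly and leave the definitions to Sections \ref{sec:prelim} and \ref{sec:variations}. Near each of its points, a locally wedge-shaped manifold $M$ resembles a Euclidean space, a half-space or a wedge. The points of the third kind form the edge $\bd^EM$, along which two faces $\bd^\pm M$ meet at an angle $\theta$. A hypersurface $\Sigma\subset M$ has faces and an edge of its own. It is only required to be almost properly embedded, so its interior may touch a face of $M$ and its faces may touch the edge of $M$. We write FBMH for free boundary minimal hypersurface. As in \cite{MW}, each component of $\bd^EM$ is assumed to satisfy one of the conditions
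\begin{align}
&\theta<\pi/2, \tag{$\dagger$}\label{dag}\\
&\theta\equiv\pi/2\quad\text{and}\quad A_{\bd^+M}(\eta_+,v)=A_{\bd^-M}(\eta_-,v)\quad\text{for all }v\in T(\bd^EM). \tag{$\ddagger$}\label{ddag}
\end{align}
Here $A_{\bd^\pm M}$ and $\eta_\pm$ are the second fundamental form and the outward co-normal of $\bd^\pm M$.

\begin{theorem}\label{thm:main}
Let $3\le n+1\le 6$, and let $M^{n+1}\subset\R^L$ be a compact locally wedge-shaped manifold in which each component of the edge satisfies \eqref{dag} or \eqref{ddag}. There is a constant $C=C(M)$ with the following property. If $p\in M$, $0<r\le1$, and $\Sigma\subset M\cap\mB^L_r(p)$ is an almost properly embedded, $C^{1,1}$-to-edge, stable FBMH, then
\[
\sup_{\Sigma\cap\mB^L_{r/2}(p)}|A_\Sigma|\le\frac Cr\left(1+\frac{\Area(\Sigma)}{r^n}\right)^{7}.
\]
\end{theorem}

\begin{remark}
For $p\in\bd^EM$ and $\Area(\Sigma)\le C_1$ this gives \cite[Theorem 1.3]{MW}. The bound there is written $C_2(C_1,M)$, but $r$ is fixed throughout its proof, and the bound must be allowed to depend on $r$. Indeed, let $M=K\times[0,1]$, where $K$ is a smooth compact planar domain with a segment in its boundary. Then \eqref{ddag} holds, and near a suitable edge point $M$ is congruent to $\{x,y\ge0\}\subset\R^3$. In this wedge Scherk's graph $z=\log(\cos x/\cos y)$ is a FBMH. It is stable because the vertical component of its normal is a positive Jacobi field with zero co-normal derivative. Its dilate by $r$ has area $O(r^2)$ in $\mB^3_r(0)$ and curvature $\sqrt2/r$ at the origin.
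\end{remark}

The same argument proves the Bernstein-type theorem \cite[Theorem 1.2]{MW}.

\begin{theorem}\label{thm:bernstein}
Let $3\le n+1\le6$, and let $\Omega\subset\R^{n+1}$ be a wedge of angle $\theta$. Let $\Sigma\subset\Omega$ be a connected, almost properly embedded, $C^{1,1}$-to-edge, stable FBMH with $\sup_{r>0}r^{-n}\Area(\Sigma\cap\mB^{n+1}_r(0))<\infty$. If $\theta\le\pi/2$, or if $\Sigma$ is properly embedded, then $\Sigma$ is the intersection of $\Omega$ with a hyperplane.
\end{theorem}

The proof in \cite{MW} is by contradiction and blow-up. It uses the estimates of \cite{SSY,GLZ}, a monotonicity formula and a maximum principle at the edge, a compactness theorem, Theorem \ref{thm:bernstein}, and finally elliptic estimates at the edge from \cite[Appendix C]{MW2}. We use none of these results. Besides the standard formulas of hypersurface geometry, we quote only the Michael--Simon inequality \cite{MS}.

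Our method is that of \cite{SSY}: Simons' identity and stability give an integral bound on the curvature, and iteration makes it pointwise. At a curved free boundary the co-normal derivative of $|A_\Sigma|$ is not controlled. Edelen \cite{Edelen} overcame this for mean curvature flow by adding to $A_\Sigma$ a bounded tensor that makes the co-normal an eigenvector. Chai \cite{Chai} combined Edelen's tensor with the method of \cite{SSY} to estimate stable marginally outer trapped hypersurfaces, and in particular minimal ones, when $\bd M$ is smooth. This is the closest earlier argument, and Lemmas \ref{lem:sobolev} and \ref{lem:simons} below are versions of computations in those two papers.

We add two observations. First, under \eqref{dag} or \eqref{ddag} a single smooth tensor makes Edelen's correction on both faces (Lemma \ref{lem:tensor}). This replaces the elliptic theory at the edge, since the edge can then be removed by a logarithmic cutoff, as it is for flat wedges in \cite[Section 5]{MW}. Second, the curvature is automatically bounded where $\Sigma$ touches $\bd M$ (Lemma \ref{lem:touch}). A test function supported where the curvature is large therefore avoids the touching set, at which only one-sided variations are allowed. Truncated test functions of this kind were used, for a different purpose, by Bellettini \cite{Bel}. That stability away from the touching set suffices was shown by blow-up in \cite{GWZ} for smooth $\bd M$, and is noted for wedges in \cite[Section 6]{MW}.

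\subsection{Organization}
Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:variations} records what we need from the first and second variations. In Section \ref{sec:perturbed} we construct the corrected second fundamental form and derive its differential inequalities. Theorem \ref{thm:main} is proved in Section \ref{sec:estimates} and Theorem \ref{thm:bernstein} in Section \ref{sec:bernstein}.

\section{Preliminary}\label{sec:prelim}

The definitions in this section and the next are those of \cite{MW}.

\subsection{Locally wedge-shaped manifolds}
A \emph{wedge} of angle $\theta\in(0,\pi)$ in $\R^m$ is the product of a closed planar sector of opening $\theta$ with $\R^{m-2}$. A set $M\subset\R^L$ is a \emph{locally wedge-shaped $m$-manifold} if near each of its points it is the image of $\R^m$, of a half-space or of a wedge under a local diffeomorphism of $\R^L$, which sends $0$ to that point and has orthogonal differential at $0$. The points of these three kinds form $\interior(M)$, $\bd^FM$ and $\bd^EM$, and $\bd M=\bd^FM\cup\bd^EM$.

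For the ambient manifold $M^{n+1}$ the diffeomorphisms are smooth. It carries the induced metric, with connection $D$. Near an edge point, $M$ is the subset $\{\rho_+\le0,\ \rho_-\le0\}$ of a smooth manifold, where $\rho_\pm$ are the signed distance functions of two transversal hypersurfaces. The \emph{faces} $\bd^\pm M=M\cap\{\rho_\pm=0\}$ are understood to include the edge. We put
\[
N_\pm=D\rho_\pm,\qquad h_\pm=D^2\rho_\pm .
\]
Along $\bd^\pm M$ these are the outward unit normal and the second fundamental form. Along the edge, $\la N_+,N_-\ra=-\cos\theta$. If $\theta=\pi/2$ then $\eta_\pm=N_\mp$, so the identity in \eqref{ddag} reads
\begin{equation}\label{eq:compat}
h_+(N_-,v)=h_-(N_+,v)\qquad\text{for all }v\in T(\bd^EM).
\end{equation}
When only one face is involved we write $\rho$, $N$ and $h$.

\subsection{Almost properly embedded hypersurfaces}
A \emph{hypersurface} in $M\cap U$, for $U\subset\R^L$ open, is a locally wedge-shaped $n$-manifold $\Sigma\subset M\cap U$ that is relatively closed in $U$. It is \emph{$C^{1,1}$-to-edge} if its local models are $C^{1,1}$ and
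\[
\So:=\Sigma\setminus\bd^E\Sigma
\]
is a smooth manifold with boundary $\bd^F\Sigma$. It is \emph{almost properly embedded} if $\bd^F\Sigma\subset\bd M$ and $\bd^E\Sigma\subset\bd^EM$. Its \emph{touching set} is
\[
\mT=(\interior(\Sigma)\cap\bd M)\cup(\bd^F\Sigma\cap\bd^EM),
\]
and $\Sigma$ is \emph{properly embedded} if $\mT$ is empty.

We write $\nabla$ and $\Delta$ for the connection and Laplacian of $\So$, $\nu$ for its unit normal in $M$, and $\eta$ for its outward unit co-normal. We set $A(X,Y)=A_\Sigma(X,Y)=\la D_X\nu,Y\ra$ and $H=\tr A$. Suprema of $|A|$ are taken over points of $\So$; they are unchanged by including $\bd^E\Sigma$ whenever $A$ extends continuously there. The $C^{1,1}$ hypothesis implies that $|A|$ is bounded on compact subsets of $\Sigma$. Integrals with no indicated domain are over $\Sigma$.

\section{Variations in locally wedge-shaped manifolds}\label{sec:variations}

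The first variation of the area of $\Sigma$ along a vector field $X$ is $\int H\la\nu,X\ra+\int_{\bd^F\Sigma}\la\eta,X\ra$. One calls $\Sigma$ a \emph{FBMH} if this vanishes for all $X$ in the class of admissible fields of \cite[Definition 3.3]{MW}. A FBMH is \emph{stable} if it is two-sided and its second variation is nonnegative for all admissible fields that are normal along $\Sigma$. We only need to know that the following compactly supported fields are admissible:
\begin{enumerate}[label=(\alph*)]
\item those tangent to $\bd M$ and vanishing near $\bd^EM$;
\item those supported near an interior point of $\Sigma$ and pointing weakly into $M$;
\item those pointing weakly into $M$, tangent to a face, and supported near an open piece of $\bd^F\Sigma$ which lies in $\bd^EM$ and along which $\Sigma$ makes an angle at least $\theta/2$ with that face.
\end{enumerate}
We recall the routine consequences (compare \cite[Section 3]{MW}).

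\begin{lemma}\label{lem:variation}
Let $\Sigma$ be a stable FBMH. Then $H=0$, and each point of $\bd^F\Sigma$ has a neighborhood in $\bd^F\Sigma$ which lies in one face of $M$ and on which $\eta=N$. Moreover,
\begin{equation}\label{eq:stability}
\int\big(|A|^2+\Ric(\nu,\nu)\big)f^2+\int_{\bd^F\Sigma}h(\nu,\nu)f^2\le\int|\nabla f|^2
\end{equation}
for every Lipschitz function $f$ with compact support in $\So\setminus\mT$.
\end{lemma}

\begin{proof}
The fields (b) give $H=0$. The fields (a) and (c) then show that $\eta$ is normal to a face on $\bd^F\Sigma\cap\bd^FM$ and on the pieces described in (c). Together these sets are dense in $\bd^F\Sigma$, so $\eta$ is everywhere normal to a face. It is the outward normal because $\Sigma\subset M$. The face is locally constant because $\eta$ is continuous and $N_+\ne N_-$. If $f$ is smooth with compact support in $\So\setminus\mT$, then $f\nu$ extends to a field of type (a), and \eqref{eq:stability} is the usual second variation formula. The Lipschitz case follows by approximation.
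\end{proof}

From now on $\Sigma$ is a stable FBMH, and until Section \ref{sec:bernstein} the manifold $M$ is as in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:touch}
At each $x\in\mT$ we have $|A|\le|h|+|\tr h|$, where $h$ is the second fundamental form of a face through $x$.
\end{lemma}

\begin{proof}
We first find a face through $x$ whose function $\rho$ satisfies $\nabla\rho(x)=0$. If $x\in\interior(\Sigma)$, this holds because $\rho|_\Sigma$ has a maximum at $x$. Otherwise $x\in\bd^F\Sigma\cap\bd^EM$, and we may assume $\eta=N_+$. Since $-\eta$ points weakly into $M$, we have $0\le\la\eta,N_-\ra=-\cos\theta\le0$. Thus $\bd_\eta\rho_-=0$ at $x$. The derivatives of $\rho_-$ along $\bd^F\Sigma$ also vanish at the maximum point $x$, so we can take $\rho=\rho_-$.

Now $\rho\le0$ on $\Sigma$, and $\rho$ and $\nabla\rho$ vanish at $x$. Hence the quadratic form $\nabla^2\rho(x)$ is nonpositive on a half-space, and therefore everywhere. Its norm is then at most the absolute value of its trace. Since $\nu=\pm N$ at $x$, this form equals $h\mp A$, and its trace is $\tr h$.
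\end{proof}

\section{The corrected second fundamental form}\label{sec:perturbed}

\subsection{A tensor adapted to both faces}
The tensor $T$ in the next lemma is the reason for the conditions \eqref{dag} and \eqref{ddag}.

\begin{lemma}\label{lem:tensor}
There are a smooth vector field $Z$ and a smooth $3$-tensor $T$ on $M$, symmetric in its first two arguments, such that along each face
\begin{equation}\label{eq:T}
\la Z,N\ra=1\qquad\text{and}\qquad T(N,X,Y)=h(X,Y)\quad\text{for $X,Y$ tangent to the face.}
\end{equation}
\end{lemma}

\begin{proof}
The conditions are preserved by convex combinations, so by a partition of unity it suffices to work locally. Near an interior point there is nothing to arrange. Near a point of $\bd^FM$ take $Z=N$ and Edelen's tensor
\[
T(X,Y,W)=\la X,N\ra h(Y,W)+\la Y,N\ra h(X,W).
\]

Near an edge point take $Z=(N_++N_-)/(1+\la N_+,N_-\ra)$. To construct $T$, it is enough to find smooth bilinear forms $b_\pm$ on a neighborhood of the point such that
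\begin{equation}\label{eq:b}
b_\pm=h_\pm\ \text{ on vectors tangent to }\bd^\pm M,\qquad b_+(N_-,\cdot)=b_-(N_+,\cdot).
\end{equation}
Indeed, we can then complete $N_+,N_-$ to a frame, prescribe $T(N_\pm,\cdot,\cdot)=T(\cdot,N_\pm,\cdot)=b_\pm$, and set the other components equal to zero. The second identity in \eqref{eq:b} makes these prescriptions consistent. For $b_\pm=h_\pm$ that identity fails by the $1$-form
\[
\omega=h_+(N_-,\cdot)-h_-(N_+,\cdot),
\]
which we now remove.

In case \eqref{dag}, $\la N_+,N_-\ra\ne0$ near the point, and \eqref{eq:b} holds for
\[
b_+(X,Y)=h_+(X,Y)-\frac{\la X,N_+\ra}{\la N_-,N_+\ra}\,\omega(Y),\qquad b_-=h_-.
\]

In case \eqref{ddag}, $\omega$ vanishes on $T(\bd^EM)$ by \eqref{eq:compat}. Choose coordinates $(\rho_+,\rho_-,z)$, let $\Pi(\rho_+,\rho_-,z)=(0,\rho_-,z)$, and put $\omega_-=\Pi^*\omega$ and $\omega_+=\omega-\omega_-$. The map $\Pi$ fixes $\bd^+M$ pointwise and sends $\bd^-M$ into the edge. Hence $\omega_\pm$ vanishes on vectors tangent to $\bd^\pm M$, and \eqref{eq:b} holds for
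\[
b_\pm(X,Y)=h_\pm(X,Y)\mp\la X,N_\mp\ra\,\omega_\pm(Y).\qedhere
\]
\end{proof}

Fix such $Z$ and $T$. Let $\Lambda$ be an upper bound for the norms of the second fundamental form of $M$ in $\R^L$ and of
\[
\Rm,\quad D\Rm,\quad h,\quad T,\quad DT,\quad D^2T,\quad Z,\quad DZ,
\]
where $\Rm$ is the curvature tensor of $M$. In what follows, the constants $C$ and those implied by $O(\cdot)$ depend only on $n$ and $\Lambda$.

\begin{lemma}\label{lem:sobolev}
Every Lipschitz function $f$ with compact support in $\So$ satisfies
\begin{align}
\int_{\bd^F\Sigma}|f|&\le C\int\big(|\nabla f|+|f|\big),\label{eq:trace}\\
\|f\|_{L^{10/3}}&\le C\big(\|\nabla f\|_{L^2}+\|f\|_{L^2}\big).\label{eq:sobolev}
\end{align}
\end{lemma}

\begin{proof}
Since $\la Z,\eta\ra=1$ and $H=0$, the left side of \eqref{eq:trace} equals $\int\Div_\Sigma(|f|Z)$. This proves \eqref{eq:trace}.

The Michael--Simon inequality \cite{MS} states that $\|f\|_{L^{n/(n-1)}}\le C(n)\int(|\nabla f|+|\mathbf H||f|)$ if $f$ also vanishes on $\bd^F\Sigma$. Here $\mathbf H$ is the mean curvature vector of $\Sigma$ in $\R^L$, so $|\mathbf H|\le n\Lambda$. For general $f$, apply it to $f\min\{1,\dist_\Sigma(\cdot,\bd^F\Sigma)/\delta\}$ and let $\delta\to0$. This adds the term $C(n)\int_{\bd^F\Sigma}|f|$, which is bounded by \eqref{eq:trace}. As $1\le\frac54\le\frac n{n-1}$, we obtain $\|f\|_{L^{5/4}}\le C\int(|\nabla f|+|f|)$. Replacing $f$ by $|f|^{8/3}$ and using the Cauchy--Schwarz inequality gives \eqref{eq:sobolev}.
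\end{proof}

\subsection{Differential inequalities}
On $\So$ define
\[
B=A+\tau,\qquad \tau=T(\cdot,\cdot,\nu)|_{T\Sigma},\qquad u=\sqrt{1+|B|^2}.
\]
The function $u$ is smooth, $u\ge1$, and $|A|=u+O(1)$.

\begin{lemma}\label{lem:simons}
We have
\begin{align}
u\Delta u&\ge\tfrac13|\nabla u|^2-u^4-Cu^3&&\text{on }\So,\label{eq:interior}\\
|\bd_\eta u|&\le Cu&&\text{on }\bd^F\Sigma.\label{eq:boundary}
\end{align}
\end{lemma}

\begin{proof}
We use an orthonormal frame $e_1,\dots,e_n$ of $\So$. By the Codazzi equation and $H=0$, the tensor $\nabla A$ is totally symmetric and trace-free up to an error $O(1)$. Simons' identity for a minimal hypersurface (see \cite[Section 1]{SSY}) gives $\Delta A=-|A|^2A+O(1+|A|)$, where the error consists of contractions of $\Rm\otimes A$ and of $D\Rm$. Next,
\[
\nabla_k\tau_{ij}=(D_kT)(e_i,e_j,\nu)-A_{ki}T(\nu,e_j,\nu)-A_{kj}T(e_i,\nu,\nu)+\sum_lA_{kl}T(e_i,e_j,e_l),
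\]
so $\nabla\tau=O(u)$. When we apply $\nabla_k$ again and sum over $k$, derivatives of $A$ occur only through $\Div A=O(1)$. Thus $\Delta\tau=O(u^2)$. Let $S$ be the orthogonal projection of $\nabla B$ onto the totally symmetric trace-free $3$-tensors. We have shown that
\begin{equation}\label{eq:B}
\nabla B=S+O(u),\qquad \Delta B=-|A|^2B+O(u^2).
\end{equation}

To prove \eqref{eq:interior} at a given point, choose $e_1$ so that $\nabla u$ is a multiple of it. Put
\[
\alpha=S_{111}^2,\qquad\beta=\sum_{i>1}S_{11i}^2,\qquad\gamma=\sum_{i,j>1}S_{1ij}^2 .
\]
Since $S$ is trace-free, $\alpha\le(n-1)\gamma\le4\gamma$. Therefore
\[
\sum_{i,j}S_{1ij}^2=\alpha+2\beta+\gamma\le\tfrac57(\alpha+3\beta+3\gamma)\le\tfrac57|S|^2\le\tfrac57|\nabla B|^2 .
\]
It follows that $|\nabla u|\le|\nabla_1B|\le\sqrt{5/7}\,|\nabla B|+Cu$. As $\frac57<\frac34$, this gives $|\nabla B|^2\ge\frac43|\nabla u|^2-Cu^2$. Now \eqref{eq:interior} follows from \eqref{eq:B} and the identity
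\[
u\Delta u+|\nabla u|^2=|\nabla B|^2+\la B,\Delta B\ra .
\]

To prove \eqref{eq:boundary}, work near a point of $\bd^F\Sigma$, where $\eta=N$ for one face. Let $X,Y$ be vector fields tangent to $\bd^F\Sigma$. Differentiating $\la\nu,N\ra=0$ along $Y$ gives $A(Y,\eta)=-h(Y,\nu)$. Both $Y$ and $\nu$ are tangent to the face, so \eqref{eq:T} gives
\begin{equation}\label{eq:eigen}
B(Y,\eta)=0 .
\end{equation}
Differentiating \eqref{eq:eigen} along $X$, we find
\[
(\nabla_XB)(Y,\eta)=h(X,Y)B(\eta,\eta)-B(Y,\nabla_X\eta),
\]
where $\nabla_X\eta$ is the part of $D_XN$ tangent to $\Sigma$. Take $e_n=\eta$. Then $S_{nij}=O(u)$ for $i,j<n$, and hence $S_{nnn}=O(u)$ because $S$ is trace-free. The components $B_{in}$ with $i<n$ vanish by \eqref{eq:eigen}, so
\[
u\,\bd_\eta u=\sum_{i,j<n}B_{ij}\nabla_nB_{ij}+B_{nn}\nabla_nB_{nn}=O(u^2).\qedhere
\]
\end{proof}

\section{Curvature estimates}\label{sec:estimates}

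We first turn Lemma \ref{lem:simons} into two integral inequalities. Set $q=36/7$. What matters about this exponent is that it is slightly larger than $5$.

\begin{proposition}\label{prop:integral}
For every Lipschitz function $\varphi$ with compact support in $\Sigma$ and every $s\ge1$,
\begin{align}
\int u^q\varphi^2&\le C\int u^{q-2}\big(\varphi^2+|\nabla\varphi|^2\big),\label{eq:Lq}\\
\|u^s\varphi\|_{L^{10/3}}^2&\le Cs^2\int u^{2s}\big(u^2\varphi^2+|\nabla\varphi|^2\big),\label{eq:reverse}
\end{align}
where $C$ does not depend on $s$.
\end{proposition}

\begin{proof}
Suppose first that $\varphi$ has compact support in $\So$. Define $G,Q,R\ge0$ by
\[
G^2=\int\varphi^2|\nabla(u^s)|^2,\qquad Q^2=\int u^{2s+2}\varphi^2,\qquad R^2=\int u^{2s}\big(\varphi^2+|\nabla\varphi|^2\big),
\]
and let $E=R(G+Q+R)$. By the Cauchy--Schwarz inequality and \eqref{eq:trace},
\begin{equation}\label{eq:errors}
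\int u^{2s+1}\varphi^2+\int u^s|\nabla(u^s)|\,|\varphi|\,|\nabla\varphi|+\int_{\bd^F\Sigma}u^{2s}\varphi^2\le CE .
\end{equation}
Multiply \eqref{eq:interior} by $u^{2s-2}\varphi^2$ and integrate by parts. The integral $\int u^{2s-2}\varphi^2|\nabla u|^2=G^2/s^2$ appears with coefficient $2s-1+\frac13$. By \eqref{eq:boundary}, all the remaining terms except $Q^2$ are controlled by \eqref{eq:errors}. Hence
\begin{equation}\label{eq:one}
\frac{6s-2}{3s^2}\,G^2\le Q^2+CE .
\end{equation}
The coefficient on the left is at least $1/s$, so Young's inequality gives $G\le Cs(Q+R)$. By \eqref{eq:sobolev} we have $\|u^s\varphi\|_{L^{10/3}}\le C(G+R)$, and \eqref{eq:reverse} follows.

For \eqref{eq:Lq} take $s=11/7$, so that $2s+2=q$. By Lemma \ref{lem:touch} there is a constant $k=k(n,\Lambda)$ with $u<k$ on $\mT$. The function
\[
f=(u^s-k^s)_+\,\varphi
\]
then has compact support in $\So\setminus\mT$, so it can be used in \eqref{eq:stability}. It satisfies $|f|\le u^s|\varphi|$ and $\|\nabla f\|_{L^2}\le G+R$. Also $|A|(u^s-k^s)_+\ge u^{s+1}-Cu^s$, and therefore $|A|^2f^2\ge(u^{2s+2}-Cu^{2s+1})\varphi^2$. Thus \eqref{eq:stability} and \eqref{eq:errors} give
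\begin{equation}\label{eq:two}
Q^2\le G^2+CE .
\end{equation}
For $s=11/7$ the coefficient in \eqref{eq:one} is $364/363>1$. So \eqref{eq:one} and \eqref{eq:two} imply $G^2+Q^2\le CR(G+Q+R)$. Hence $Q\le CR$, which is \eqref{eq:Lq}.

Finally, let the support $K$ of $\varphi$ meet $\bd^E\Sigma$, and let $d=\dist_{\R^L}(\cdot,\bd^E\Sigma)$. The edge has codimension two in $\Sigma$, so $\Area(K\cap\{d<t\})/t^2$ is bounded as $t\to0$. Let $\chi_\eps$ equal $0$ where $d\le\eps^2$, equal $1$ where $d\ge\eps$, and equal $\log(d/\eps^2)/|\log\eps|$ in between. Then $|\log\eps|\int_K|\nabla\chi_\eps|^2$ stays bounded as $\eps\to0$. Since $u$ is bounded on $K$, we can apply \eqref{eq:Lq} and \eqref{eq:reverse} to $\chi_\eps\varphi$ and pass to the limit. The constants are unaffected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Translate $p$ to the origin and dilate by $1/r\ge1$, rescaling $T$ like $h$ and $Z$ like $N$. This preserves \eqref{eq:T} and increases none of the norms bounded by $\Lambda$. We may therefore assume $r=1$.

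Let $\zeta=(\frac78-|x|)_+$ and take $\varphi=\zeta^{q/2}$ in \eqref{eq:Lq}. This gives $\int(u\zeta)^q\le C\int(u\zeta)^{q-2}$. By H\"older's inequality, $\int(u\zeta)^q\le C\Area(\Sigma)$, and so
\begin{equation}\label{eq:Lqbound}
\int_{\Sigma\cap\mB^L_{3/4}(0)}u^q\le C\Area(\Sigma).
\end{equation}

We conclude with a weighted form of Moser's iteration \cite{Moser}. Let
\[
\psi=(\tfrac34-|x|)_+,\qquad v=u\psi,\qquad\sigma=\sup_{\So}v<\infty,
\]
and let $\mu$ be the measure $\psi^{-5}\,d\mathcal H^n$ on $\So\cap\{\psi>0\}$. For $t=2s\ge q$ the function $\varphi=\psi^{s-3/2}$ is Lipschitz, and with this choice \eqref{eq:reverse} gives
\[
\Big(\int v^{5t/3}\,d\mu\Big)^{3/5}\le Cs^2\int v^t(v^2+s^2)\,d\mu\le Ct^4(1+\sigma)^2\int v^t\,d\mu .
\]
Apply this successively with $t_j=q(5/3)^j$, $j\ge0$. Since $\sum_j1/t_j=5/(2q)$ and $\prod_jt_j^{4/t_j}<\infty$, we obtain $\sigma\le C(1+\sigma)^{5/q}\|v\|_{L^q(\mu)}$. Because $q>5$, \eqref{eq:Lqbound} now yields
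\[
\sigma^q\le C(1+\sigma)^5\int u^q\psi^{q-5}\le C(1+\sigma)^5\Area(\Sigma).
\]
As $q-5=1/7$, it follows that $\sigma\le C(1+\Area(\Sigma))^7$. On $\So\cap\mB^L_{1/2}(0)$ we have $\psi\ge\frac14$, and hence $|A|\le Cu\le C\sigma$.
\end{proof}

\begin{remark}
In case \eqref{dag}, the proof of Lemma \ref{lem:tensor} uses only that $\theta\ne\pi/2$. The inequality $\theta\le\pi/2$ is used only in Lemma \ref{lem:touch}, at points of $\bd^F\Sigma\cap\bd^EM$. So Theorem \ref{thm:main} remains true if some components of the edge have $\theta>\pi/2$ everywhere, provided that $\bd^F\Sigma$ does not meet them. The $C^{1,1}$ hypothesis is a real restriction along such components, where one expects only $C^{1,\alpha}$ regularity in general (see \cite[Section 1]{MW}).
\end{remark}

\section{The Bernstein-type theorem}\label{sec:bernstein}

\begin{proof}[Proof of Theorem \ref{thm:bernstein}]
The faces of $\Omega$ are flat, so \eqref{eq:T} holds with $T=0$ and $Z$ constant, and $\Lambda$ depends only on $\theta$. Lemma \ref{lem:touch} holds if $\theta\le\pi/2$, and it is vacuous if $\Sigma$ is properly embedded. The proof of Theorem \ref{thm:main} used nothing else about the angle, and it used the compactness of $M$ only to obtain $\Lambda$. Here $\Lambda$ is unchanged by dilations. The estimate therefore holds with $p=0$ for all $r>0$, with one constant $C$. Letting $r\to\infty$ gives $A=0$, so $\Sigma$ lies in a hyperplane $P$.

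At each point of $\bd^F\Sigma$ the co-normal points out of $\Omega$. Hence $\bd\Sigma$ lies in the boundary of the convex subset $\Omega\cap P$ of $P$. Thus $\Sigma$ meets the interior of this subset in a nonempty set that is relatively open and closed, and so $\Sigma=\Omega\cap P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} C. Bellettini, \emph{Extensions of Schoen--Simon--Yau and Schoen--Simon theorems via iteration \`a la De Giorgi}, Invent. Math. \textbf{240} (2025); arXiv:2310.01340.

\bibitem{BLPS} C. Bellettini, M. M.-C. Li, D. Parise and L. Sarnataro, \emph{Regularity and compactness theory of stable free-boundary minimal hypersurfaces}, arXiv:2610.09596.

\bibitem{Chai} X. Chai, \emph{A curvature estimate for stable marginally outer trapped hypersurface with a free boundary}, arXiv:2205.05890.

\bibitem{Edelen} N. Edelen, \emph{Convexity estimates for mean curvature flow with free boundary}, Adv. Math. \textbf{294} (2016), 1--36.

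\bibitem{EL} N. Edelen and C. Li, \emph{Regularity of free boundary minimal surfaces in locally polyhedral domains}, Comm. Pure Appl. Math. \textbf{75} (2022), 970--1031.

\bibitem{GLZ} Q. Guang, M. M.-C. Li and X. Zhou, \emph{Curvature estimates for stable free boundary minimal hypersurfaces}, J. Reine Angew. Math. \textbf{759} (2020), 245--264.

\bibitem{GWZ} Q. Guang, Z. Wang and X. Zhou, \emph{Compactness and generic finiteness for free boundary minimal hypersurfaces, I}, Pacific J. Math. \textbf{310} (2021), 85--114.

\bibitem{HS} S. Hildebrandt and F. Sauvigny, \emph{Minimal surfaces in a wedge. II. The edge-creeping phenomenon}, Arch. Math. \textbf{69} (1997), 164--176.

\bibitem{LZ} M. M.-C. Li and X. Zhou, \emph{Min-max theory for free boundary minimal hypersurfaces I: regularity theory}, J. Differential Geom. \textbf{118} (2021), 487--553.

\bibitem{MW} L. Mazurowski and T. Wang, \emph{Curvature estimates for stable free boundary minimal hypersurfaces in locally wedge-shaped manifolds}, arXiv:2307.12948.

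\bibitem{MW2} L. Mazurowski and T. Wang, \emph{Min-max theory for free boundary minimal hypersurfaces in locally wedge-shaped manifolds}, arXiv:2307.12953.

\bibitem{MS} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem{Moser} J. Moser, \emph{A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{13} (1960), 457--468.

\bibitem{Pitts} J. T. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Mathematical Notes 27, Princeton University Press, 1981.

\bibitem{SSY} R. Schoen, L. Simon and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem{Yan} Z. Yan, \emph{Stable free boundary minimal hypersurfaces in a wedge domain}, arXiv:2403.08005.

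\end{thebibliography}

\end{document}
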